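\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OP}{Open Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\NP}{\mathsf{N}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of BKT for the perturbed Heisenberg model]
{A short proof of the BKT phase for small perturbations of the $2d$ classical Heisenberg model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

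\begin{abstract}
Garban and de Montgolfier recently proved that the $\Sph^2$-valued spin system on $\Z^2$ with interaction
$\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y+\lambda\sigma_i^z\sigma_j^z$
has power-law correlations at low temperature, for every $\lambda\in(-1,1)$.

We give a short proof, which compares this system directly with the homogeneous $XY$ model. It uses no harmonic maps, no coarse-graining and no percolation. The only energy estimate is that, in a large square, the equator is cheaper than the north pole. A small refinement shows that the BKT phase is present as soon as $\beta\ge C/(1-|\lambda|)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
For $u,v\in\R^3$ and $\lambda\in\R$, let
\[
\av{u,v}_\lambda:=u^xv^x+u^yv^y+\lambda u^zv^z\,.
\]
Unit spins on $\Z^2$ interacting through $\av{\cdot,\cdot}_1$ form the classical Heisenberg model. Polyakov \cite{Pol} predicted that its correlations decay exponentially at every positive temperature. Proofs were announced in 2026 by OpenAI and by Ding, Huang and Yang (see \cite{DHY} and the account in \cite{PeiB}).

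When $|\lambda|<1$ the spins prefer the equator. Bricmont, Lebowitz and Pfister \cite{BLP} conjectured that the system then has a Berezinskii--Kosterlitz--Thouless (BKT) phase, like the $XY$ model \cite{FS}. Dunlop \cite{Dun} treated small $\lambda$, and Garban and de Montgolfier \cite{GM} settled the whole interval $(-1,1)$.

To our knowledge, theirs is the only proof so far. It bounds the energy of groundstates in a large box uniformly in the boundary condition, by means of harmonic extensions, Poisson kernel estimates and a randomized projection onto the circle. This produces a percolation of good boxes, to which the renormalization scheme of Dario and Garban \cite{DG} is applied. The purpose of this note is to prove the theorem without these steps.

\subsection{Main results.}

\begin{definition}\label{d.model}
Let $\Lambda\subset\Z^2$ be finite. A boundary condition $(\bar\sigma_j)_{j\notin\Lambda}$ with values in $\R^3$ is \emph{admissible} if $\bar\sigma_j^x\ge0$ and $\bar\sigma_j^y=0$ for all $j$. For $\beta>0$, the corresponding Gibbs measure on $(\Sph^2)^\Lambda$ is
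\[
\mu_\Lambda(d\sigma)\propto\exp\Big(\beta\sum_{i\sim j\in\Lambda}\av{\sigma_i,\sigma_j}_\lambda
+\beta\sum_{i\in\Lambda,\ j\notin\Lambda,\ i\sim j}\av{\sigma_i,\bar\sigma_j}_\lambda\Big)\prod_{i\in\Lambda}d\sigma_i\,,
\]
where $d\sigma_i$ is uniform. We write $\E_{\beta,\lambda}$ for the expectation under any weak limit of such measures along a sequence $\Lambda\nearrow\Z^2$.
\end{definition}

The free boundary condition $\bar\sigma\equiv0$ is admissible. So is every Dirichlet (i.e.\ constant) one, after a rotation around the vertical axis. The following statement is therefore \cite[Theorem 1.2]{GM}, with the explicit exponent $1$.

\begin{theorem}\label{th.main}
For every $\lambda\in(-1,1)$ there are $\bar\beta(\lambda)<\infty$ and $c>0$ such that, for all $\beta\ge\bar\beta(\lambda)$ and all $a\ne b\in\Z^2$,
\[
\E_{\beta,\lambda}\big[\sigma_a^x\sigma_b^x+\sigma_a^y\sigma_b^y\big]\ge\frac{c}{\|a-b\|_2}\,.
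\]
\end{theorem}

We deduce it from a correlation inequality which holds at all temperatures. Let $\av{\cdot}^{XY}_K$ be the free infinite-volume state of the $XY$ model on $\Z^2$ at inverse temperature $K$.

\begin{theorem}\label{th.comp}
Let $\lambda\in(-1,1)$ and $\rho:=(1-|\lambda|)/16$. For all $\beta>0$ and $a\neq b\in\Z^2$,
\begin{equation}\label{e.comp}
\E_{\beta,\lambda}\big[\sigma_a^x\sigma_b^x+\sigma_a^y\sigma_b^y\big]\ge\rho^2\,\av{\cos(\theta_a-\theta_b)}^{XY}_{\rho^2\beta}\,.
\end{equation}
\end{theorem}

In words, the model is at least as correlated as an $XY$ model whose spins have length $\rho$. An inequality of this kind was obtained for $\Sph^3$-valued spins in \cite[Section 7]{GM}, by a change of variables which needs four components. In Section \ref{s.quant} we show that $c$ can be taken absolute and that the BKT threshold is at most $C/\kappa$, where $\kappa=1-|\lambda|$. The bound of \cite[Section 5.4]{GM} is $C\kappa^{-6}\log^4(1/\kappa)$.

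\subsection{Strategy of proof.}
Let $r_i$ be the length of the horizontal part of $\sigma_i$. Given these \emph{radii}, the horizontal angles form an $XY$ model with couplings $\beta r_ir_j$. This is also the starting point of \cite{PS,GM}. One has to show that small radii are rare. The difficulty is that, for $\lambda$ close to $1$, a spin surrounded by polar spins stays near the pole (see \cite[Section 2.2]{GM}).

We avoid it by conditioning only on the \emph{past} of a site, for the lexicographic order. There are three steps.
\begin{enumerate}
\item In any finite set $A$, the radii are stochastically smallest when all the spins outside $A$ sit at the north pole. Only this one boundary condition needs to be studied.
\item With this boundary condition, a large square gains a definite amount of free energy per site by leaving the pole. Take a \emph{minimal} set $A$ which achieves this gain. Then \emph{every} site of $A$ leaves the pole, since otherwise it could be deleted. This applies to the first site of $A$, whose past lies outside $A$.
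\item The resulting one-sided bound allows us to replace the radii by a constant, one at a time, starting from the last.
\end{enumerate}

Each step has a precedent. Monotonicity of the radii goes back at least to Campbell and Chayes \cite{CC}; see \cite{PeiB} for anisotropic couplings and pinning at the pole, used there for upper bounds. Step (1) is a variant of the comparison between sphere and hemisphere in \cite[Appendix B]{GM}. Step (2) is inspired by Liggett and Steif \cite[Theorem 4.1]{LS}, who turn a bound on large boxes into a one-sided conditional bound for stationary FKG measures. Step (3) adapts to dependent variables an argument of Pei \cite[Section 2]{PeiA}. It takes the place of Wells' inequality, which is used in \cite{Dun,DG}. What we add is the minimal set, and the observation that these ideas together prove the theorem. All three steps are proved in full below.

\subsection{Classical inputs.}
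We rely on the following three results only.

\smallskip\noindent
\textbf{Ginibre's inequality} \cite{Gin}. Let $V$ be finite and let $\mathcal C$ be the set of finite nonnegative combinations of the functions $\theta\mapsto\cos(m\cdot\theta)$, $m\in\Z^V$. It is stable under products. If $W\in\mathcal C$, then under the probability measure proportional to $e^{W(\theta)}d\theta$ on $[0,2\pi)^V$,
\[
\av{f}\ge0\quad\text{and}\quad\Cov(f,g)\ge0\qquad\text{for all }f,g\in\mathcal C\,.
\]
In particular $\av f$ is nondecreasing in the coefficients of $W$.

\smallskip\noindent
\textbf{Holley's criterion}, in Preston's form \cite[Theorem 3]{Pre}. Let $f,g$ be probability densities with respect to a product probability measure on $[0,1]^V$. If
\begin{equation}\label{e.holley}
f(r\vee r')\,g(r\wedge r')\ge f(r)\,g(r')\qquad\text{for all }r,r'\,,
\end{equation}
then $f$ stochastically dominates $g$. (When \eqref{e.holley} holds with $f=g$, this yields the FKG inequality for $g$, which we use only in Section \ref{s.quant}.)

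\smallskip\noindent
\textbf{The BKT phase of the homogeneous $XY$ model} \cite{FS}, in the form of \cite[Theorem 1(ii)]{EL}. There are absolute constants $K_c,c_0\in(0,\infty)$ such that
\begin{equation}\label{e.XY}
\av{\cos(\theta_a-\theta_b)}^{XY}_K\ge\frac{c_0}{\|a-b\|_2}\qquad\text{for all }K\ge K_c\text{ and }a\ne b\,.
\end{equation}

\subsection{Structure of the article.}
Sections \ref{s.pole}, \ref{s.minimal} and \ref{s.proof} carry out the three steps and contain the whole proof. Sections \ref{s.quant} and \ref{s.ext} are complements, on better constants and on related models.

\medskip\noindent
\textbf{Notations.} We fix $\beta>0$ and $\lambda\in(-1,1)$, and set $\ell:=|\lambda|$ and $\kappa:=1-\ell$.
\begin{itemize}
\item Sums over $i\sim j$ count each edge once. We write $A\Subset\Lambda$ if $\Lambda$ contains $A$ and all its neighbours. The lexicographic order on $\Z^2$ is denoted by $\prec$. It is translation invariant.
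\item The north pole is $\NP=(0,0,1)$, and $\Sph^2_+$ is the closed upper hemisphere.
\item We write $\sigma_i=(r_i\cos\theta_i,\,r_i\sin\theta_i,\,s_ih_i)$ with $h_i=\sqrt{1-r_i^2}$ and $s_i=\pm1$. For a uniform spin, $r_i,\theta_i,s_i$ are independent, and $h_i$ is uniform on $[0,1]$. The law $\tau$ of $r_i$ thus satisfies $\tau([0,\delta))=1-\sqrt{1-\delta^2}\le\delta^2$.
\item Under $\mu_\Lambda$, the law of $\theta$ given $(r,s)$ is denoted by $\av{\cdot}_r$. It does not depend on $s$, and its density is proportional to
\begin{equation}\label{e.cond}
\exp\Big(\beta\sum_{i\sim j\in\Lambda}r_ir_j\cos(\theta_i-\theta_j)+\beta\sum_{i\in\Lambda,\ j\notin\Lambda,\ i\sim j}r_i\bar\sigma_j^x\cos\theta_i\Big)\,.
\end{equation}
Ginibre's inequality applies to it because $\bar\sigma$ is admissible.
\end{itemize}

\section{The north pole is the worst boundary condition}\label{s.pole}

Let $A\subset\Z^2$ be finite. Extend each $\sigma\in(\Sph^2_+)^A$ by $\NP$ outside $A$, and set
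\[
H(\sigma):=\sum_{i\sim j\in\Z^2}\big(\ell-\av{\sigma_i,\sigma_j}_\ell\big)\,,\qquad
Z(A):=\int_{(\Sph^2_+)^A}e^{-\beta H(\sigma)}\,d\sigma\,,
\]
where $d\sigma$ is the uniform \emph{probability} measure. An edge between two north poles contributes $0$. Hence the sum is finite and $Z(\emptyset)=1$. Let $\nu_A$ be the probability measure $Z(A)^{-1}e^{-\beta H}d\sigma$.

\begin{lemma}\label{l.pole}
Let $A\Subset\Lambda$. Under $\mu_\Lambda$, condition on all the signs $s$ and on the radii outside $A$. The conditional law of $(r_i)_{i\in A}$ stochastically dominates its law under $\nu_A$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be the densities of these two laws with respect to $\tau^{\otimes A}$. They are positive and continuous, so it is enough to check \eqref{e.holley} on $(0,1)^A$. Extend the argument $r$ of $f$ to $\Lambda$ by the conditioned values, and the argument $r'$ of $g$ by $0$. Write $h'_j=\sqrt{1-(r'_j)^2}$. Differentiating under the integral over the angles gives, for $i\in A$,
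\begin{align*}
\partial_i\log f(r)&=\beta\sum_{j:\,j\sim i}\Big(r_j\av{\cos(\theta_i-\theta_j)}_r-\lambda s_is_j\,\frac{r_i}{h_i}\,h_j\Big)\,,\\
\partial_i\log g(r')&=\beta\sum_{j:\,j\sim i}\Big(r'_j\av{\cos(\theta_i-\theta_j)}_{r'}-\ell\,\frac{r'_i}{h'_i}\,h'_j\Big)\,.
\end{align*}
If $r\ge r'$, then $\av{\cos(\theta_i-\theta_j)}_r\ge\av{\cos(\theta_i-\theta_j)}_{r'}\ge0$ by Ginibre's inequality, and $\lambda s_is_jh_j\le\ell h'_j$. Therefore
\begin{equation}\label{e.deriv}
\partial_i\log f(r)\ge\partial_i\log g(r')\qquad\text{whenever }r\ge r'\text{ and }r_i=r'_i\,.
\end{equation}
Now let $r,r'\in(0,1)^A$ be arbitrary and let $w:=(r'-r)_+$. For $t\in[0,1]$, the two points $r+tw\ge(r\wedge r')+tw$ agree in every coordinate $i$ with $w_i>0$. By \eqref{e.deriv},
\[
\frac{d}{dt}\log f(r+tw)\ge\frac{d}{dt}\log g\big((r\wedge r')+tw\big)\,.
\]
Integrating over $[0,1]$ gives $f(r\vee r')/f(r)\ge g(r')/g(r\wedge r')$, which is \eqref{e.holley}.
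\end{proof}

\section{In a minimal set, every spin leaves the pole}\label{s.minimal}

\begin{lemma}\label{l.minimal}
Let $\gamma:=\frac{\kappa}{32}e^{\beta\kappa}$. There is a finite nonempty set $A\subset\Z^2$ such that $Z(A)>\gamma^{|A|}$ and
\[
Z(A)\ge\gamma\,Z(A\setminus\{k\})\qquad\text{for every }k\in A\,.
\]
\end{lemma}

\begin{proof}
Let $U:=\{u\in\Sph^2_+:u^x\ge1-\kappa/16\}$. It has measure $\kappa/32$, because $u^x$ is uniform on $[-1,1]$. For $u,v\in U$,
\[
\av{u,v}_\ell\ge u^xv^x-|u^yv^y|\ge2(1-\kappa/16)^2-1\ge\ell+\tfrac34\kappa\,.
\]
An $n\times n$ square $Q$ has $2n(n-1)$ inner edges. It also has $4n$ outgoing edges, each of which contributes at most $1$ to $H$. Restricting all the spins of $Q$ to $U$, we find for $n$ large
\[
Z(Q)\ge\Big(\frac{\kappa}{32}\Big)^{n^2}\exp\Big(\tfrac32\beta\kappa\,n(n-1)-4\beta n\Big)>\gamma^{|Q|}\,.
\]
Choose $A\subset Q$ minimal for inclusion among the sets with $Z(A)>\gamma^{|A|}$. It is nonempty, since $Z(\emptyset)=1$. By minimality, $Z(A\setminus\{k\})\le\gamma^{|A|-1}\le Z(A)/\gamma$ for every $k\in A$.
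\end{proof}

\begin{proposition}\label{pr.past}
Let $\delta:=\kappa/8$ and $k\in\Z^2$. If $\Lambda$ contains a large enough box around $k$, then almost surely
\[
\mu_\Lambda\big(r_k<\delta\ \big|\ (r_j)_{j\in\Lambda,\,j\prec k}\big)\le\tfrac12e^{-4\beta\delta^2}\,.
\]
\end{proposition}

\begin{proof}
Translate the set $A$ of Lemma \ref{l.minimal} so that $k$ is its first site for $\prec$, and assume that $A\Subset\Lambda$. All the sites $j\prec k$ lie outside $A$. By Lemma \ref{l.pole} and the tower property, the conditional probability is at most $\nu_A(r_k<\delta)$.

For each of the four neighbours $j$ of $k$, we have $\av{\sigma_k,\sigma_j}_\ell\le r_k+\ell h_j=r_k+\av{\NP,\sigma_j}_\ell$. Moving $\sigma_k$ to $\NP$ thus increases $H$ by at most $4r_k$, and it leaves a configuration on $A\setminus\{k\}$. Since $\tau([0,\delta))\le\delta^2$,
\[
\nu_A(r_k<\delta)\le\delta^2e^{4\beta\delta}\,\frac{Z(A\setminus\{k\})}{Z(A)}
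\le\frac{\delta^2e^{4\beta\delta}}{\gamma}=\frac\kappa2\,e^{-4\beta\delta}\le\frac12e^{-4\beta\delta^2}\,.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{th.main} and \ref{th.comp}}\label{s.proof}

\subsection{Replacing the radii by a constant.}
Let $B$ be a finite box containing $a\ne b$, and let $\delta>0$. For $t\in[0,\delta]^B$, let $G(t)$ be the expectation of $O:=\cos(\theta_a-\theta_b)$ in the free $XY$ model on $B$ with couplings $\beta t_it_j$. Set $F(t):=t_at_b\,G(t)$. By Ginibre's inequality, $G$ and $F$ are nonnegative and nondecreasing.

\begin{lemma}\label{l.replace}
Let $q:=\frac12e^{-4\beta\delta^2}$. Let $(r_k)_{k\in B}$ be nonnegative random variables such that
$\Prob\big(r_k<\delta\mid(r_j)_{j\in B,\,j\prec k}\big)\le q$ for every $k\in B$. Then, for $\Phi=G$ and for $\Phi=F$,
\[
\E\big[\Phi(r\wedge\delta)\big]\ge\Phi(\delta/2,\dots,\delta/2)\,.
\]
\end{lemma}

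\begin{proof}
\textbf{Step 1.} \emph{One site.} Fix all coordinates except $t_k=u$, and regard $\Phi$ as a function of $u$. We claim that
\begin{equation}\label{e.onesite}
q\,\Phi(0)+(1-q)\,\Phi(\delta)\ge\Phi(\delta/2)\,.
\end{equation}
The $XY$ weight depends on $u$ through the factor $e^{uS}$, where
\[
S:=\beta\sum_{j\in B:\,j\sim k}t_j\cos(\theta_k-\theta_j)\le4\beta\delta\,.
\]
We differentiate twice, as in \cite[Lemma 2.1]{PeiA}. Since $O,S,S^2\in\mathcal C$,
\[
G'=\Cov(O,S)\ge0\,,\qquad G''=\Cov(O,S^2)-2\av S\,G'\ge-8\beta\delta\,G'\,.
\]
So $e^{8\beta\delta u}G'(u)$ is nondecreasing, and $G'(u+\delta/2)\ge2q\,G'(u)$. Integrating over $u\in[0,\delta/2]$,
\[
G(\delta)-G(\delta/2)\ge2q\,\big(G(\delta/2)-G(0)\big)\ge0\,.
\]
As $1-q\ge\frac12$, this proves \eqref{e.onesite} for $G$. It also proves it for $F$ when $k\notin\{a,b\}$, since $F$ is then a nonnegative multiple of $G$. When $k\in\{a,b\}$, we simply use $F(\delta)\ge2F(\delta/2)$.

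\smallskip\noindent
\textbf{Step 2.} \emph{All sites.} List the sites of $B$ as $k_1\prec\dots\prec k_M$. Let $T^n\in[0,\delta]^B$ be equal to $r\wedge\delta$ at $k_1,\dots,k_n$ and to $\delta/2$ elsewhere. Condition on $r_{k_1},\dots,r_{k_{n-1}}$. This fixes $T^{n-1}$. The vector $T^n$ differs from it only at $k_n$, where it equals $\delta$ with probability at least $1-q$. By monotonicity of $\Phi$ and \eqref{e.onesite},
\[
\E\big[\Phi(T^n)\mid r_{k_1},\dots,r_{k_{n-1}}\big]\ge\Phi(T^{n-1})\,.
\]
Hence $\E[\Phi(T^M)]\ge\Phi(T^0)$, which is the statement.
\end{proof}

\subsection{Conclusion.}\label{ss.conclusion}
Take $\delta=\kappa/8=2\rho$ and fix $B$. Once $\Lambda$ is large, Proposition \ref{pr.past} shows that the radii under $\mu_\Lambda$ satisfy the hypothesis of Lemma \ref{l.replace}. Lowering the coefficients in \eqref{e.cond} gives $\av O_r\ge G(r\wedge\delta)$, by Ginibre's inequality. Therefore
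\[
\mu_\Lambda\big[\sigma_a^x\sigma_b^x+\sigma_a^y\sigma_b^y\big]
=\mu_\Lambda\big[r_ar_b\av O_r\big]
\ge\mu_\Lambda\big[F(r\wedge\delta)\big]
\ge\rho^2\,G(\rho,\dots,\rho)\,.
\]
The last factor is the two-point function of the free $XY$ model on $B$ at inverse temperature $\rho^2\beta$. Letting $\Lambda\nearrow\Z^2$ and then $B\nearrow\Z^2$ proves Theorem \ref{th.comp}. By \eqref{e.XY}, Theorem \ref{th.main} follows with $\bar\beta(\lambda)=K_c/\rho^2$ and $c=c_0\rho^2$.\qed

\section{Quantitative refinements}\label{s.quant}

\begin{proposition}\label{pr.quant}
\begin{enumerate}
\item[(i)] Inequality \eqref{e.comp} holds for all $\beta>0$ with $\rho^2=\kappa/128$. One may thus take $\bar\beta(\lambda)=128K_c/\kappa$ in Theorem \ref{th.main}.
\item[(ii)] If $\beta\kappa\ge2\log(32/\kappa)$, the prefactor $\rho^2$ in this inequality can be replaced by $1/16$. After increasing $\bar\beta(\lambda)$ accordingly, Theorem \ref{th.main} holds with the absolute constant $c=c_0/16$.
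\end{enumerate}
\end{proposition}

\begin{proof}
(i) By the proof of Proposition \ref{pr.past} and Subsection \ref{ss.conclusion}, it suffices to show that $\nu_A(r_k<\delta)\le\frac12e^{-4\beta\delta^2}$ when $\delta^2=\kappa/32$. Fix the other spins and regard $H$ as a function of the horizontal part $v\in\R^2$ of $\sigma_k$. For some $\xi\in\R^2$ and $\eta\in[0,4]$,
\[
H(v)=H(0)-\xi\cdot v+\eta\big(1-\sqrt{1-|v|^2}\big)\,.
\]
For $|v|<\delta$ we get $H(0)+H(2v)-2H(v)\le16\delta^2$, that is,
\[
e^{-\beta H(v)}\le e^{8\beta\delta^2}\,e^{-\beta H(0)/2}\,e^{-\beta H(2v)/2}\,.
\]
Integrate over $|v|<\delta$ and over the other spins, and apply the Cauchy--Schwarz inequality. The a priori density of $v$ is proportional to $(1-|v|^2)^{-1/2}$, so it is smaller at $v$ than at $2v$. The change of variables $v\mapsto2v$ then gives
\[
\big(Z(A)\,\nu_A(r_k<\delta)\big)^2\le e^{16\beta\delta^2}\cdot\delta^2Z(A\setminus\{k\})\cdot\tfrac14Z(A)\,.
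\]
Since $\gamma=\delta^2e^{32\beta\delta^2}$, Lemma \ref{l.minimal} yields $\nu_A(r_k<\delta)\le\frac12e^{-8\beta\delta^2}$.

\smallskip
(ii) The assumption says that $\gamma\ge e^{\beta\kappa/2}$. As $\nu_A[e^{\beta H}]=1/Z(A)$, Jensen's inequality gives $\nu_A[-H]\ge\beta^{-1}\log Z(A)\ge\kappa|A|/2$. On the other hand $r_ir_j+h_ih_j\le1$, so that
\[
-H\le\kappa\sum_{i\sim j}r_ir_j\le2\kappa\sum_{i\in A}r_i\,.
\]
Hence some site $i\in A$ satisfies $\nu_A[r_i]\ge1/4$.

Let $D\Subset\Lambda$ be a box much larger than $B$. The measure $\nu_D$ is $\mu_D$ with parameter $\ell$ and boundary condition $\NP$, conditioned on $s\equiv1$. So Lemma \ref{l.pole} applies to it, and so does Proposition \ref{pr.past} with $\delta$ as in (i). Translating $A$, we get $\nu_D[r_a],\nu_D[r_b]\ge1/4$. Moreover, the density $g$ of the radii under $\nu_D$ satisfies \eqref{e.deriv} with $f=g$, hence \eqref{e.holley}, hence the FKG inequality. Using Lemma \ref{l.pole} in $D$, then FKG, then Lemma \ref{l.replace} for $G$,
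\[
\mu_\Lambda\big[r_ar_b\av O_r\big]\ge\nu_D\big[r_ar_b\,G(r\wedge\delta)\big]
\ge\tfrac1{16}\,\nu_D\big[G(r\wedge\delta)\big]\ge\tfrac1{16}\,G(\rho,\dots,\rho)\,.
\]
We conclude as in Subsection \ref{ss.conclusion}.
\end{proof}

\section{Extension to other models}\label{s.ext}

We indicate the changes needed for some of the other models considered in \cite{GM}.

\begin{enumerate}
\item \emph{The hemisphere.} Lemma \ref{l.pole} holds for every value of the signs. All the results above therefore hold for spins in $\Sph^2_+$, with the same constants.

\item \emph{Spheres $\Sph^{N-1}$, balls and ellipsoids.} After rescaling the vertical axis in the case of ellipsoids, a spin can be written $(re^{i\theta},hs)$ with $s$ in the unit ball of $\R^{N-2}$. A priori, $r,\theta,s$ are independent, $\theta$ is uniform, and the law $\tau$ of $r$ has $1$ in its support. The vertical interaction is $h_ih_j\sum_p\lambda_ps_i^ps_j^p$, where $\ell:=\max_p|\lambda_p|<1$. Define $\nu_A$ on $(\Sph^2_+)^A$ using this radial law $\tau$. Lemma \ref{l.pole} is unchanged. Lemma \ref{l.minimal} holds with $\gamma=me^{\beta\kappa}$, where $m>0$ is the new measure of $U$. For $\delta=\kappa/8$ we get $\nu_A(r_k<\delta)\le m^{-1}e^{-4\beta\delta}$, which is at most $\frac12e^{-4\beta\delta^2}$ for large $\beta$. So \eqref{e.comp} holds for large $\beta$, and Theorem \ref{th.main} follows.

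\item \emph{Dimension $d\ge3$.} Take for $Q$ a large cube, and take $\delta=\kappa/(4d)$ and $q=\frac12e^{-2d\beta\delta^2}$. Sections \ref{s.pole}--\ref{s.proof} then give \eqref{e.comp} on $\Z^d$ with $\rho=\kappa/(8d)$. There is thus long-range order in the $xy$ plane whenever the $XY$ model has it at inverse temperature $\rho^2\beta$.
\end{enumerate}

\section{Open Problem}

The BKT threshold is predicted to be of order $\log(1/\kappa)$ as $\kappa\to0$. See \cite{GM,PeiB} for this prediction and for lower bounds. Our argument stops at order $1/\kappa$: the radius it guarantees at the first site of $A$ is of order $\sqrt\kappa$.

\begin{OP}
Does Theorem \ref{th.main} hold with $\bar\beta(\lambda)=O(\log(1/\kappa))$ as $\kappa\to0$?
\end{OP}

\end{document}
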